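\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Homotopy classes of robustly transitive maps]{The homotopy classes of robustly transitive endomorphisms with critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, on every closed manifold of dimension at least two, which homotopy classes contain a $C^1$-robustly transitive map with critical points. On surfaces they are the classes on the torus and the Klein bottle whose eigenvalues satisfy $|\lambda|>\max\{1,|\mu|\}$. In higher dimension they are the classes that preserve, up to isomorphism, a proper nonzero subbundle of the tangent bundle. In particular, every homotopy class on a closed manifold of dimension at least three and zero Euler characteristic, such as $S^3$ or $\T^3$, contains such a map.
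\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Results}

A basic problem in dynamics is to decide how topology restricts the behavior that can persist under perturbation. We study it for transitivity. A map is \emph{transitive} if it has a dense forward orbit, and \emph{robustly transitive} if all maps in a $C^1$-neighborhood of it are transitive. For surface diffeomorphisms the restrictions are severe: by a theorem of Ma\~n\'e \cite{Ma}, the robustly transitive ones are Anosov. Non-invertible maps offer more examples, beginning with the expanding maps \cite{Sh}.

The first robustly transitive map with critical points is due to Berger and Rovella \cite{BR}. Iglesias, Lizana and Portela \cite[Theorem 1]{ILP} then stated that such maps exist in the homotopy class of every endomorphism of $\T^2$ with distinct real eigenvalues and $|\det|\ge2$. Lizana and Ranter \cite{LR2} found a gap in the expanding case of that proof. They repaired it when one eigenvalue is much larger than the other, and gave examples on the Klein bottle $\K^2$. An example of degree zero is credited to them in \cite{LPPR}. They asked which homotopy classes contain robustly transitive maps, and whether the class of a homothety contains one with critical points, expecting that it does. In higher dimension, Morelli constructed examples in certain classes on $\T^n$ and on products with a factor that supports an expanding map \cite{Mo1,Mo2,Mo3}.

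Some obstructions are also known. A robustly transitive surface map with critical points is partially hyperbolic, the surface is $\T^2$ or $\K^2$, and the linear part has spectral radius greater than one \cite{LR1}. In any dimension such a map has a dominated splitting, as proved by Lizana, Potrie, Pujals and Ranter \cite{LPPR}. These authors deduced that even dimensional spheres carry no robustly transitive map, and asked whether $S^3$ does. In this paper we close the gap between examples and obstructions in all dimensions.

We first fix some notation. Throughout, $M$ is a closed connected manifold of dimension $n\ge2$. The {\bf critical set} $S_f$ of a $C^1$ map $f:M\to M$ consists of the points where $Df$ is not invertible. We say that $f$ admits a {\bf family of unstable cones} if there are a Riemannian metric, a splitting $TM=E\oplus F$ into nonzero subbundles and $K>0$ such that $Df$ expands every nonzero vector of the cone field $\{|w_E|\le K|w_F|\}$ and maps it into the interior of that cone field. This is a $C^1$-open condition. A self-map of $\T^2$ or $\K^2$ is homotopic to a map with an affine lift to $\R^2$. We denote the eigenvalues of the linear part of this lift by $\lambda,\mu$, with $|\lambda|\ge|\mu|$. We call a continuous map $f_0:M\to M$ {\bf admissible} in the following two cases:
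\begin{enumerate}
\item[(i)] $M$ is $\T^2$ or $\K^2$, and $|\lambda|>\max\{1,|\mu|\}$;
\item[(ii)] $n\ge3$, and $f_0^*F\cong F$ for some subbundle $F\subset TM$ with $0<\operatorname{rank}F<n$.
\end{enumerate}
Admissibility depends only on the homotopy class. Our main result is the following.

\begin{maintheorem}\label{principal}
Every admissible map is homotopic to a $C^\infty$ map $f$ with a $C^1$-neighborhood $\mathcal U_f$ in which each $g$ is transitive, admits a family of unstable cones and has $S_g\ne\emptyset$.
\end{maintheorem}

On $\T^2$ no large gap between the eigenvalues is required, and the determinant may be $0$ or $\pm1$. In higher dimension, if $\chi(M)=0$ then $TM$ has a trivial line subbundle, and so every map is admissible.

\begin{maincor}\label{cor1}
If $n\ge3$ and $\chi(M)=0$, every homotopy class of self-maps of $M$ satisfies the conclusion of Theorem \ref{principal}. This applies to all odd dimensional manifolds, in particular to $S^3$, and to all integer matrices on $\T^n$.
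\end{maincor}

This answers the question in \cite{LPPR}: a sphere carries a robustly transitive map exactly when its dimension is odd.

The proof of Theorem \ref{principal} has two ingredients. The first is a family of unstable cones. The second is a finite collection of thin regions in which the map contracts the directions transverse to the cones, and whose images overlap. These regions form a blender in the spirit of Bonatti and D\'iaz \cite{BD}; see \cite{HG,LR2} for endomorphisms. They force every disk tangent to the cones to have a dense orbit, so it does not matter that critical points may collapse open sets. On surfaces the cones come from the linear part. For $n\ge3$ we create them from a non-integrable distribution, by adding fast oscillations as in the work of Nash \cite{Na} and in Gromov's convex integration \cite{Gr}. This is related to the $h$-principle for maps transverse to bracket-generating distributions \cite{Gr,dPS,Bh}. What we need beyond transversality is a bound on the slope of the image that stays fixed while the map becomes nearly constant along the distribution, relative to its transverse derivative.

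Our second result shows that Theorem \ref{principal} is optimal.

\begin{maintheorem}\label{teoA}
Every robustly transitive map $f:M\to M$ with $S_f\neq\emptyset$ is admissible.
\end{maintheorem}

For $n\ge3$ this follows at once from \cite{LPPR}. The new point is that on surfaces $|\lambda|\ne|\mu|$. In particular, the question on homotheties in \cite{LR2} has a negative answer. For partially hyperbolic local diffeomorphisms of $\T^2$ without periodic center annuli, the inequality $|\lambda|\neq|\mu|$ was proved by Hall and Hammerlindl \cite{HH}. Our argument allows critical points and uses no center foliation. The general question in \cite{LR2} is now settled as well.

\begin{maincor}\label{cor2}
A homotopy class on $\T^2$ or $\K^2$ contains a robustly transitive map, with or without critical points, if and only if $|\lambda|>1$.
\end{maincor}

Indeed, if $|\lambda|>1$ then the class is admissible or contains an expanding map. Conversely, a robustly transitive map either has critical points, or is a covering with $|\lambda\mu|\ge2$, or is an Anosov diffeomorphism of $\T^2$. In each case $|\lambda|>1$.

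Our examples for $n\ge3$ fold in an essential way. They say nothing about the classification of robustly transitive diffeomorphisms or local diffeomorphisms in those dimensions.

Section \ref{sec2} contains the proof of Theorem \ref{principal}. After a criterion for robust transitivity (\S\ref{crit}) we treat dimension $n\ge3$ (\S\ref{high}), and then the three cases on surfaces (\S\S\ref{saddle}--\ref{zero}). Theorem \ref{teoA} is proved in Section \ref{sec3}.

\section{Proof of Theorem \ref{principal}}\label{sec2}

\subsection{A criterion for robust transitivity}\label{crit}

The criterion below is a form of the blender argument, close to the one used by Pujals and Sambarino \cite{PS} for minimal foliations.

Let $f$ admit a family of unstable cones, and let $k=\operatorname{rank}F$. A \emph{$u$-disk} (a \emph{$u$-curve} if $k=1$) is an immersed closed $C^1$ disk of dimension $k$ tangent to the cones. Every $g$ near $f$ maps $u$-disks to $u$-disks and expands them uniformly.

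Let $\widehat M$ be a finite disjoint union of open subsets of $\R^{n-k}\times\R^k$, with coordinates $(v,\tau)$. Let $\pi:\widehat M\to M$ be a local diffeomorphism for which the \emph{horizontal} planes $\{\tau=\mathrm{const}\}$ are transverse to the cones. Fix $r>0$ and put $\Delta(x)=\{x+(v,0):|v|\le r\}$. A \emph{contracting branch} is a pair $(X,\Phi)$, where $X\subset\widehat M$ is compact and $\Phi$ is a lift to $\widehat M$ of some iterate $f^N$, $N\ge1$, defined near $\bigcup_{x\in X}\Delta(x)$ and of the form
$$\Phi(v,\tau)=(h(v,\tau),G(\tau)),\qquad \|\partial_vh\|<1 .$$
For $g$ near $f$ we write $\Phi_g$ for the nearby lift of $g^N$.

\begin{lema}\label{criterion}
Let $(X_a,\Phi_a)$ be finitely many contracting branches, and let $B\subset\widehat M$ be a compact set containing every $X_a$. Suppose that for all $g$ near $f$:
\begin{enumerate}
\item[(a)] $B\subset\bigcup_a\Phi_{a,g}(X_a)$;
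\item[(b)] the forward $g$-orbit of every $u$-disk meets $\pi(\Delta(x))$ for every $x\in\bigcup_aX_a$;
\item[(c)] $\bigcup_{j\ge0}g^j(\pi(B))=M$.
\end{enumerate}
Then $f$ is robustly transitive.
\end{lema}

\begin{proof}
Fix $g$ near $f$ and a $u$-disk $D$. Call a point of an immersed disk $g^j(D)$ \emph{deep} if its intrinsic distance to the boundary is at least $1$. Say that $x\in\widehat M$ is \emph{$\rho$-close} if $\pi(x+(v,0))$ is a deep point of some $g^j(D)$ for some $|v|\le\rho$. Some iterate of $D$ contains a $u$-disk made of deep points. By (b), every point of $\bigcup_aX_a$ is therefore $r$-close.

Suppose that $x\in X_a$ is $\rho$-close with $\rho\le r$, and let $z=x+(v,0)$ be the corresponding point. Then
$$\Phi_{a,g}(z)-\Phi_{a,g}(x)=(v',\tau'),\qquad |v'|\le(\theta_0+\varepsilon)\rho,\quad|\tau'|\le\varepsilon\rho ,$$
where $\theta_0<1$ is fixed and $\varepsilon\to0$ as $g\to f$. Near $\Phi_{a,g}(z)$ the image disk is a graph over a $\tau$-ball of definite size, with slope bounded by a constant $K'$. Move along this graph to the height of $\Phi_{a,g}(x)$. The point reached is still deep if $\varepsilon$ is small, because $g$ expands $u$-disks. Hence $\Phi_{a,g}(x)$ is $\theta\rho$-close, where $\theta=\theta_0+\varepsilon+K'\varepsilon<1$.

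By (a) and induction, every point of $B$ is $\theta^jr$-close for all $j\geq1$. So the closure of the orbit of $D$ contains $\pi(B)$, and by (c) it is $M$. Every nonempty open set contains a $u$-disk, so its orbit is dense. By Baire's theorem, $g$ is transitive.
\end{proof}

\subsection{Higher dimensional case}\label{high}

\begin{prop}\label{prophigh}
Theorem \ref{principal} holds when $n\ge3$.
\end{prop}

\subsubsection{{\bf Sketch of the Proof}}
We choose a complement $E$ of $F$ so twisted that short loops can move transversally to it in any direction (Lemma \ref{loops}). We prescribe $f$ on many thin disjoint zones, where it contracts horizontally. Elsewhere we make $f$ run along the loops at a high frequency $R$, with phases that are almost constant along $E$ on cells of size $s$. Then $Df$ has size $R$ along $F$ and $O(sR)$ along $E$, with constants independent of $s$. This gives the cones (Lemma \ref{twist}). Finally we place the zones so that Lemma \ref{criterion} applies.

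\subsubsection{{\bf Construction of $f$}}
Let $f_0^*F\cong F$ and $k=\operatorname{rank}F$. We may assume $k\le n-2$. Indeed, if $k=n-1$ then $M$ has a line field, so $\chi(M)=0$, and we replace $F$ by a trivial line subbundle. Let $E$ be a complement of $F$. Perturbing $E$ does not change the isomorphism class of $TM/E$. So we may take $E$ smooth and generic, and redefine $F=E^\perp$ for a fixed Riemannian metric. Let $P$ be the orthogonal projection onto $F$. In estimates, vectors at nearby points are compared in a fixed finite atlas.

\begin{lema}\label{loops}
For generic $E$, every point has a neighborhood $U$ with a frame $Y_1,\dots,Y_k$ of $F|_U$, integers $m_l\ge2$ and smooth maps $\Psi_l:U\times[0,w_0]\times\R/\Z\to M$ such that
$$\Psi_l(y,0,\theta)=y,\qquad P\,\partial_\theta\Psi_l(y,w,\theta)=w^{m_l}Y_l(y)+O(w^{m_l+1}).$$
\end{lema}

\begin{proof}
In suitable local coordinates $(x_1,\dots,x_{n-k},z)$, $z\in\R^k$, each distribution near $E$ is spanned by fields $X_i=\partial_i+p_i\cdot\partial_z$. Then $\operatorname{ad}_{X_1}^jX_2=q_j\cdot\partial_z$, where $q_j-\partial_1^jp_2$ is a polynomial in the derivatives of $p_1,p_2$ of order at most $j$, other than $\partial_1^jp_2$. Hence $(q_1,\dots,q_{n+k})$ is a submersion from the space of $(n+k)$-jets to the space of $k\times(n+k)$ matrices. The matrices of rank less than $k$ have codimension $n+1$. Apply Thom's transversality theorem in finitely many charts. It shows that for generic $E$, near each point, $k$ of these brackets project to a frame of $F$.

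Let $W$ be one of them, of length $m$. By the standard commutator formula (see \cite[Chapter 2]{Mon}), some composition of time $\pm w$ maps of $X_1$ and $X_2$ sends $y$ to $y+w^mW(y)+O(w^{m+1})$. Running these flows in succession, with smoothly reparametrized time, gives a smooth family of paths $c(y,w,\theta)$, $0\le\theta\le1$. These paths start at $y$, are tangent to $E$, have speed $O(w)$, and are constant near both ends. In the chart, put
$$\Psi(y,w,\theta)=c(y,w,\theta)-\theta\,\big(c(y,w,1)-y\big).$$
This is smooth and periodic in $\theta$. Since $|\Psi-c|=O(w^m)$, the $F$-component of $\partial_\theta c$ at the point $\Psi$ is $O(w^{m+1})$. So the lemma holds with $Y=-PW$.
\end{proof}

Fix $d>0$ smaller than a tenth of the convexity radius of $M$. After a homotopy, $f_0$ is smooth and
\begin{equation}\label{chain}
\text{for all }y,y'\in M\text{ there is }x\text{ with }\dist(x,y)<d,\ \ \dist(f_0(x),y')<d .
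\end{equation}
To achieve this, take a finite $d/2$-dense set $\{y_i\}$ and distinct points $y_{ij}$ very close to $y_i$, and deform $f_0$ near $y_{ij}$ so that $f_0(y_{ij})=y_j$.

Compose an isometric isomorphism $F\cong f_0^*F$ with parallel transport for a metric connection on $F$. This gives isometries $\phi(x,y):F(x)\to F(y)$, depending smoothly on $(x,y)$ for $\dist(f_0(x),y)\le3d$. We extend them by zero on $E(x)$. A partition of unity gives a finite decomposition
\begin{equation}\label{decomp}
\phi(x,y)=\sum_l a_l(x,y)\,Y_l(y)\otimes\omega_l(x).
\end{equation}
Here each $Y_l$ comes with $U_l,m_l,\Psi_l$ as in Lemma \ref{loops}, and $\omega_l$ is a smooth $1$-form on $M$ vanishing on $E$. The function $a_l$ is smooth, and is zero unless $y$ lies in a fixed compact subset of $U_l$.

We use three parameters, chosen in this order: a small $\delta$, a small $s$ and a large $R$. Let $x_1,\dots,x_p$ be points of $M$, and write $i\to j$ if $\dist(f_0(x_i),x_j)<d$. The $i$-th chart is
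$$(v,\tau)\mapsto\exp_{x_i}(v+\tau),\qquad v\in E(x_i),\ \tau\in F(x_i),\quad |v|,|\tau|<10s .$$
In it, $D\tau=P+O(s)$. A \emph{label} is a tuple $a=(i,j,u,S)$, where $i\to j$, $u\in E(x_j)$, $|u|\le s$, and $S:E(x_i)\to E(x_j)$ is an isometry. Suppose we are given finitely many labels, with heights $c_a\in F(x_i)$, $|c_a|<s$, such that the \emph{plates} $\{|v|\le6s,\ \tau=c_a\}$ are pairwise disjoint in $M$. Put $t=R(\tau-c_a)$. For large $R$ the \emph{zones} $\{|v|\le6s,\ |t|\le3\delta\}$ are also disjoint. The \emph{core} of a zone is $\{|v|\le4s,\ |t|\le\delta\}$. On the zone of $a$ define
\begin{equation}\label{za}
z_a(v,\tau)=\exp_{x_j}\big(\tfrac12Sv+u+\phi(x_i,x_j)\,t\big).
\end{equation}

\begin{lema}[Existence of unstable cones for $f$]\label{twist}
There are $\delta,s_0>0$ and $K\ge1$ with the following property. For every $s<s_0$, every choice of points, labels and heights as above, and every large enough $R$, there is a smooth map $f$ such that $\dist(f,f_0)\le3d$, $f=z_a$ on the core of each zone, and the cones $\{|w_E|\le K|w_F|\}$ are unstable for $f$.
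\end{lema}

\begin{proof}
In this proof, constants never depend on $s$, $R$, the points, the labels or the heights. All statements hold for $s$ small, and for $R\ge s^{-2}$ large in terms of the other choices. Call a map or function $\xi$ on $M$ \emph{tame} if, for some constant $C$,
$$\|D\xi\|\le CR,\qquad\|D\xi|_E\|\le CsR .$$

\emph{Step 1: inserting the zones.} We use two cut-offs $\kappa$ and $b$ with values in $[0,1]$, which in each zone are fixed smooth functions of $(|v|/s,|t|/\delta)$. The function $\kappa$ equals $1$ on $\{|v|\le5s,|t|\le2\delta\}$, and equals $0$ near the boundary of the zone and outside the zones. The function $b$ equals $0$ on the cores and $1$ outside the sets $\{|v|<5s,|t|<2\delta\}$. Let $f_1(x)$ be the point at parameter $\kappa(x)$ on the geodesic segment from $f_0(x)$ to $z_a(x)$, and let $f_1=f_0$ outside the zones. For small $\delta$ we have $\dist(f_1,f_0)\le2d$. Since $Dt=R(P+O(s))$, both $f_1$ and $b$ are tame.

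Where $b<1$ we have $f_1=z_a$, so that
$$R^{-1}PDf_1=\phi(x,f_1(x))+O(\delta+s).$$
Fix $\delta$ so that this error is less than $1/4$. Let $\Lambda$ exceed the tameness constant of $f_1$ by $1$, and put
$$\Theta=R^{-1}PDf_1+\Lambda b\,\phi(x,f_1(x)).$$
Considering separately the cases $b<1$ and $b=1$, we get
\begin{equation}\label{theta}
|\Theta w|\ge\tfrac34|w|\quad\text{for all }w\in F .
\end{equation}
We shall modify $f_1$ outside the cores so that $R^{-1}PDf$ is close to $\Theta$.

\emph{Step 2: amplitudes and phases.} Cover $M$ by open sets $O_0,\dots,O_n$, each a disjoint union of open sets of diameter less than $s$. For instance, use the open stars in the barycentric subdivision of a fine triangulation. Let $\beta_0,\dots,\beta_n$ be a subordinate partition of unity. For large $R$ these functions are tame. On each piece of $O_i$ take a linear function in normal coordinates, to obtain $\vartheta_{il}:O_i\to\R$ with $d\vartheta_{il}=\omega_l+O(s)$.

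The functions $e_{il}=\Lambda b\,\beta_i\,a_l(x,f_1(x))$ are tame and uniformly bounded. Choose smooth functions $h_l\ge0$ that vanish on $(-\infty,0]$ and such that $h_l(e)^{m_l}-h_l(-e)^{m_l}$ is very close to $e$ on the relevant bounded interval. The amplitudes $A^\pm_{il}=h_l(\pm e_{il})$ are tame and vanish on the cores. By \eqref{decomp} we can arrange that
\begin{equation}\label{approx}
\Big\|\Lambda b\,\phi(x,f_1(x))-\sum_{i,l,\pm}\pm(A_{il}^\pm)^{m_l}\,Y_l(f_1(x))\otimes\omega_l\Big\|\le\tfrac18 .
\end{equation}
The number of terms does not depend on $s$.

\emph{Step 3: adding one term.} Fix a term and drop its indices. Let $f'$ be a tame map, so close to $f_1$ that it sends the support of $A$ into $U$. For a small constant $\varepsilon>0$ define
$$f''(x)=\Psi\big(f'(x),\ \varepsilon A(x),\ \pm\varepsilon^{-m}R\,\vartheta(x)\big)$$
near the support of $A$, and $f''=f'$ elsewhere. This is a smooth map, equal to $f'$ wherever $A=0$, and
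$$Df''=\partial_y\Psi\cdot Df'+\varepsilon\,\partial_w\Psi\otimes dA\pm\varepsilon^{-m}R\,\partial_\theta\Psi\otimes d\vartheta .$$
Since $d\vartheta|_E=O(s)$, the map $f''$ is tame, with a constant that depends on $\varepsilon$. Moreover $\dist(f'',f')=O(\varepsilon)$ and $\partial_y\Psi=\mathrm{Id}+O(\varepsilon)$. Lemma \ref{loops} then gives
$$R^{-1}PDf''=R^{-1}PDf'\pm A^m\,Y(f'(x))\otimes\omega+O(\varepsilon)+O(s).$$
The implied constants depend on the tameness constant of $f'$, but not on $\varepsilon$.

\emph{Step 4: conclusion.} Starting from $f_1$, apply Step 3 once for each term of \eqref{approx}. Choose each $\varepsilon$ small in terms of the previous ones and independently of $s$. We obtain a map $f$ that is tame with some constant $C\ge1$, equals $z_a$ on the cores, and satisfies $\dist(f,f_0)\le3d$ and $\|R^{-1}PDf-\Theta\|\le1/4$ for small $s$. By \eqref{theta}, $|PDf\,w|\ge R|w|/2$ on $F$.

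Put $K=5C$ and assume $CKs\le1/5$. If $|w_E|\le K|w_F|$, then
$$|PDf\,w|\ge\tfrac3{10}R|w_F|,\qquad|Df\,w|\le\tfrac65CR|w_F| .$$
So $Df\,w$ has slope at most $4C<K$, and $w$ is expanded if $R$ is large.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prophigh}}]
With $K$ as in Lemma \ref{twist}, take $s$ small and put $\varrho=s/(30K)$. Let $\{x_i\}$ be a maximal $\varrho$-separated set. For small $s$ the cones have slope at most $2K$ in every chart. By \eqref{chain} and compactness, for small $s$ and all $i,j$ there is also $i'$ with $i\to i'\to j$.

Choose heights $c_i\in F(x_i)$, $|c_i|\le\varrho$, one after another, so that the plates $\{|v|\le6s,\ \tau=c_i\}$ are disjoint. This is possible for small $s$. Indeed, the number of earlier plates that meet the $i$-th chart is bounded in terms of $K$. Each has diameter $O(s)$ and makes an angle $O(s)$ with $E$, so the coordinate $\tau$ of the $i$-th chart varies by $O(s^2)$ on it. The forbidden heights thus have measure $O(s^{2k})$, which is much less than $\varrho^k$.

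Take all labels $(i,j,u,S)$ in which $i\to j$, the vector $u$ belongs to a fixed finite $s/4$-dense subset of $\{|u|\le s\}$ containing $0$, and $S$ is one of two isometries with opposite orientations. Give the labels at $i$ distinct heights $c_a$ with $|c_a|<2\varrho$, so close to $c_i$ that all plates remain disjoint. Let $f$ be given by Lemma \ref{twist} with $R$ large. It is homotopic to $f_0$.

We apply Lemma \ref{criterion}. Let $\widehat M$ be the disjoint union of the charts, let $r=2s$, and let $B$ be the union of the boxes $\{|v|\le s,|\tau|\le s\}$. Then $\pi(B)=M$, which gives (c). By \eqref{za}, the set $X_a=\{|v|\le s,|t|\le2s\}\subset B$ and the map
$$\Phi_a(v,\tau)=\big(\tfrac12Sv+u,\ R\,\phi(x_i,x_j)(\tau-c_a)\big)$$
form a contracting branch from the $i$-th chart to the $j$-th. The map $\Phi_a$ is a diffeomorphism from $X_a$ onto $\{|v-u|\le s/2,\ |\tau|\le2s\}$. The interiors of these sets cover $B$, so (a) holds for all $g$ near $f$.

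Say that a $u$-disk \emph{passes $i$} if, in the $i$-th chart, it contains a graph over $\{|\tau|\le3\varrho\}$ with $|v|\le s$. Every $u$-disk has an iterate with a deep point. That point is within $\varrho$ of some $x_i$, and since $\varrho+8K\varrho<s$, this iterate passes $i$. Now suppose that $D$ passes $i$ and that $i\to j$. For a label $a=(i,j,0,S)$, the map $\Phi_a$ sends the part of the graph in $X_a$ to a graph over $\{|\tau|\le2s\}$ with $|v|\le s/2$. So $g(D)$ passes $j$ for all $g$ near $f$, uniformly in $D$. Hence every index is passed by some iterate of every $u$-disk. A disk that passes $i$ meets $\Delta(x)$ for all $x\in X_a$ and all labels $a$ at $i$. This proves (b).

Finally, a map $g$ near $f$ sends the $i$-th chart into a ball of radius $4d$. After orienting the chart and the ball, the Jacobian of $g$ has opposite signs on the cores of two labels that differ only in $S$. Therefore $S_g\ne\emptyset$.
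\end{proof}

\subsection{Surfaces: the saddle case}\label{saddle}

We begin with some conventions. Write $M=\R^2/\Gamma$, and let $L$ denote both the affine lift in the given class and the map it induces on $M$. For $\K^2$, the group $\Gamma$ is generated by $\alpha(x,y)=(x+1,y)$ and $\beta(x,y)=(-x,y+1)$. An endomorphism of $\Gamma$ has the form $\alpha\mapsto\alpha^p$, $\beta\mapsto\alpha^w\beta^q$, with $q$ odd or $p=0$. It is induced by
\begin{equation}\label{klein}
L(x,y)=(px+w/2,\ qy)\ \ (q\text{ odd}),\qquad L(x,y)=(wy,\ qy)\ \ (q\text{ even}).
\end{equation}
In particular, the eigenvalues on $\K^2$ are integers.

In each case we use linear coordinates $(v,\tau)$ in which the elements of $\Gamma$ have the form $(\pm v+c_1,\pm\tau+c_2)$, and we take $\widehat M=\R^2$. The lift $\tilde f$ will be equivariant for the same endomorphism of $\Gamma$ as $L$, so $f$ is homotopic to $L$. It will have the form
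\begin{equation}\label{fibred}
\tilde f(v,\tau)=(h(v,\tau),G(\tau)),\qquad|G'|>\max\{1,|\partial_vh|\}.
\end{equation}
If $K>\sup|\partial_\tau h|/\inf(|G'|-|\partial_vh|)$, the cones of vectors with $|dv|\le K|d\tau|$ are then unstable, for a metric that gives small weight to $dv$. So $u$-curves are graphs over the $\tau$-axis with slope at most $K$. In every case $\partial_vh$ will take both signs, which gives $S_g\ne\emptyset$ for all $g$ near $f$. It only remains to check the hypotheses of Lemma \ref{criterion}.

The first case is essentially the example of \cite{BR,ILP}. We include it because the determinant may now be $\pm1$.

\begin{prop}\label{propsaddle}
Theorem \ref{principal} holds on surfaces when $0<|\mu|<1<|\lambda|$.
\end{prop}

\begin{proof}
Here $M=\T^2$, and $L(v,\tau)=(\mu v,\lambda\tau)$. Add to the first coordinate a periodic function, supported in the translates of a small box, such that $|\partial_vh|<1$ everywhere and $\partial_vh$ changes sign. Let $B$ be a closed fundamental parallelogram. For any $r$ and any $\gamma\in\Gamma$, the pair $(B,\gamma\circ\tilde f)$ is a contracting branch. Every $g$ near $f$ has nonzero degree and so is onto. Hence finitely many of these branches satisfy (a), and (c) is trivial. The midpoint of a long $u$-curve is within $\operatorname{diam}B$ of a translate of any given point. So (b) holds with $r=(1+K)\operatorname{diam}B$.
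\end{proof}

\subsection{Surfaces: the expanding and non-hyperbolic cases}\label{expC}

\begin{prop}\label{propexp}
Theorem \ref{principal} holds on surfaces when $1\le|\mu|<|\lambda|$.
\end{prop}

\subsubsection{{\bf Sketch of the Proof}}
We modify $L$ only in very thin slabs near a horizontal leaf that is mapped to the fixed leaf. A point of a slab then spends about $N$ iterates near the fixed leaf. A single contraction by $|\mu|^{-N}/2$ in the slab compensates for the horizontal expansion during that time, and it needs no large gap between the eigenvalues. The cost is that the cones become wide. We deal with this by showing that every $u$-curve has a piece which avoids the slabs long enough to become flat (Lemma \ref{flat}).

\subsubsection{{\bf Construction of $f$}}
In coordinates along the eigenlines, $L(v,\tau)=(\mu v+c,\lambda\tau)$, where $c=0$ unless $\mu=1$. Scale $\tau$ so that $\Gamma$ has a fundamental domain of height less than $1/2$. A \emph{leaf} is the projection of a horizontal line, and $\ell_0$ is the leaf of the origin. There are two possibilities.
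\begin{itemize}
\item In the \emph{periodic case}, $\mu\in\Z$ and the leaves are circles. We scale $v$ so that they have length $1$, with at most two exceptions on $\K^2$.
\item In the \emph{irrational case}, $M=\T^2$, $|\mu|>1$, and the leaves are lines of irrational slope.
\end{itemize}

Choose a point $x_*=(v_*,\tau_*)$ whose leaf $\ell_*$ differs from $\ell_0$, and $\gamma\in\Gamma$ such that $\gamma L$ maps $\{\tau=\tau_*\}$ to $\{\tau=0\}$. In the periodic case this is possible because the lifts of $\ell_0$ form a discrete periodic family of lines, whose preimage under $L$ is $|\lambda|$ times denser. In the irrational case, let $x_*$ be a preimage of a lattice point that is not itself a lattice point, so that $\gamma Lx_*=0$. Since $L$ maps both $\ell_*$ and $\ell_0$ into $\ell_0$, we have in $M$
\begin{equation}\label{order}
L^{-j}(\ell_*)\cap\ell_*=\emptyset\quad\text{for all }j\ge1 .
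\end{equation}

In the periodic case put $Z_0=Z=\ell_*$. In the irrational case let $Z_0\subset Z$ be long compact segments of $\ell_*$ centered at $x_*$. In both cases we may assume that every graph of slope at most $1$ over an interval of length $1$ meets $Z_0$ in $M$. We describe points of $Z$ by their coordinate $v$, taken modulo $1$ in the periodic case.

Fix $\sigma\in(|\mu|,|\lambda|)$. For small $\varepsilon>0$, and for $Z$ long enough in the irrational case, there is $C_0$ with the following property.
\begin{itemize}
\item[$(*)$] Let $p\in Z_0$ and let $\psi$ be affine with $|\psi'|\le1/2$. In the irrational case assume $|\psi(p)-\mu v_*|\le1$. Then there is a smooth function $\varphi$ with $|\varphi|\le C_0$, $|\mu+\varphi'|\le\sigma$, and $\mu v+c+\varphi(v)=\psi(v)$ for $|v-p|\le4\varepsilon$. In the irrational case $\varphi$ is supported in the interior of $Z$. In the periodic case $\varphi$ is $1$-periodic and the equality holds up to an integer.
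\end{itemize}
Indeed, the margin $\sigma-|\mu|$ lets us undo the displacement on the rest of $Z$.

Let $I=[-v_0,v_0]$ contain $[v_*-\varepsilon,v_*+\varepsilon]$, with $v_0\ge1$. In the irrational case we also require $(|\mu|-1)v_0>C_0$. Let $I^+$ be the $2\varepsilon$-neighborhood of $I$, put $T_i=[\tau_*-ib,\tau_*+ib]$, and set $B=I\times T_1$. We take $b>0$ so small that $0\notin T_3$, the intervals $|\lambda|^{-j}T_3$ are pairwise disjoint, and
\begin{equation}\label{avoid}
\text{the projection of }\textstyle\bigcup_{j\ge1}L^{-j}(I^+\times T_3)\text{ is at positive distance from }Z .
\end{equation}
For large $j$ these sets are close to the origin in the irrational case, and to $\ell_0$ in the periodic case. For the finitely many other $j$, \eqref{avoid} follows from \eqref{order}.

A \emph{color} is a pair $a=(p,q)$, where $p$ belongs to a fixed finite $\varepsilon/2$-dense subset of $Z_0$, and $q$ to a fixed finite $\varepsilon/4$-dense subset of $I$. Both subsets are taken to contain $v_*$. For a large integer $N$, assign to the colors consecutive integers $N_a\ge N$. Let $J_a\subset J'_a$ be the $\tau$-intervals that $L^{N_a}\gamma L$ maps onto $T_2$ and $T_3$. Their distances to $\tau_*$ fill disjoint ranges of positive numbers. They lie within $\eta=C|\lambda|^{-N}$ of $\tau_*$ and have length at least $\eta/C'$, with $C,C'$ independent of $N$. So for large $N$ the \emph{slabs} $Z\times J_a'$ embed disjointly in $M$.

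Let $\chi_a$ be a cut-off supported in the interior of $J_a'$ and equal to $1$ near $J_a$, with $|\chi_a'|=O(1/\eta)$. Define
$$\tilde f(v,\tau)=L(v,\tau)+(\chi_a(\tau)\varphi_a(v),0)$$
on the slab of $a$. Extend it equivariantly, and put $\tilde f=L$ elsewhere. Using $(*)$ with $|\psi'|=|\mu|^{-N_a}/2$, choose $\varphi_a$ so that
\begin{equation}\label{branch}
\text{the first coordinate of }L^{N_a}\gamma\tilde f(v,\tau)\text{ is }q\pm\tfrac12(v-p)
\end{equation}
for $|v-p|\le4\varepsilon$ and $\tau$ near $J_a$, up to an integer in the periodic case. In the irrational case $\psi(p)-\mu v_*=\mu^{-N_a}q$, so $(*)$ does apply for large $N$. We choose the sign so that $\psi'$ and $\mu$ have opposite signs. Then \eqref{fibred} holds, $\partial_vh$ changes sign, and we may take $K\ge1$ with $K=O(1/\eta)$.

For large $N$, \eqref{avoid} shows that the intermediate iterates in \eqref{branch} miss the slabs. So \eqref{branch} describes a lift $\Phi_a$ of $f^{N_a+1}$.

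\begin{lema}\label{flat}
There is $\rho>0$, independent of $N$, with the following property. For large $N$ and $g$ near $f$, every $u$-curve has an iterate that contains a graph of slope at most $1$ over an interval of length $\rho$.
\end{lema}

\begin{proof}
Fix $m$ with $|\lambda|^m\ge9$ and $|\mu/\lambda|^m\le1/4$. Fix $H\ge1$, independent of $N$, with $8\eta K\le H$. The lift to $\R^2$ of $\bigcup_{j=0}^{m-1}L^{-j}(Z)\subset M$ is a $\Gamma$-invariant, locally finite union of horizontal segments or lines. So there is $\rho\le1$ such that, in any rectangle of width $2H$ and height $3\rho$, this lift lies in a single horizontal line.

Consider a graph of slope at most $\kappa\in[1,K]$ over an interval of length $l\in[8\eta,\rho]$, with $l\kappa\le H$. It lies in the middle third of such a rectangle. One of the two end quarters of the interval is at distance at least $l/4\ge2\eta$ from the height of the exceptional line. The part of the graph over that quarter misses the slabs during $m$ iterates, so $f^m$ and $Df^m$ agree there with $L^m$ and $DL^m$. For $g$ near $f$, the image of this part under $g^m$ is therefore a graph of slope at most $\kappa/2$ over an interval of length at least $2l$.

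We can thus pass from $(l,\kappa)$ to $(\min\{2l,\rho\},\max\{\kappa/2,1\})$, and the inequality $l\kappa\le H$ is preserved. Every $u$-curve has an iterate containing a graph with parameters $(8\eta,K)$. After finitely many steps we reach $(\rho,1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{propexp}}]
Let $r=2\varepsilon$. For the colors with $p=v_*$, put $X_a=\{|v-v_*|\le\varepsilon\}\times J_a\subset B$. By \eqref{branch}, $(X_a,\Phi_a)$ is a contracting branch, and $\Phi_a$ maps $X_a$ diffeomorphically onto $\{|v-q|\le\varepsilon/2\}\times T_2$. The interiors of these sets cover $B$. This gives (a).

For (b), start with a graph given by Lemma \ref{flat}, and fix $k$ with $|\lambda|^k\rho\ge3$. The middle third of the graph contains a point $z$ with $L^kz\in Z_0$. The points $z,\dots,L^{k-1}z$ lie in the compact set $\bigcup_{j=1}^kL^{-j}(Z)$, which misses $Z$ by \eqref{order}. So there is $\rho'>0$, independent of $N$ and of the graph, such that for large $N$ the part of the graph within $\rho'$ of $z$ misses the slabs during $k$ iterates. Its image under $f^k$ crosses $Z_0$ with slope at most $1$.

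Take $N$ so large that $\eta$ is much smaller than $\rho'$ and $\varepsilon$. For $g$ near $f$, the image under $g^k$ then has a lift containing a graph over $[\tau_*-\eta,\tau_*+\eta]$ with $|v-p|\le\varepsilon$, for some $p$ in our finite set. Apply $\Phi_{a,g}$ for the color $a=(p,v_*)$. By \eqref{branch} we obtain a graph over $T_1$ with $|v-v_*|\le\varepsilon$. It meets $\Delta(x)$ for every $x$ in every $X_a$.

For (c) we use $|\tilde f-L|\le C_0$. In the irrational case, the choice of $v_0$ makes the iterates of the two vertical sides of $B$ go to infinity in opposite horizontal directions. The iterates of the two horizontal sides move apart vertically. In the periodic case $\pi(B)=\pi(\R\times T_1)$. There we first fix a large iterate, and then replace $B$ by a rectangle so wide that the images of its opposite sides are again far apart. In both cases the Poincar\'e--Miranda theorem shows that, for some $j$ and all $g$ near $f$, the image of the rectangle under $\tilde g^j$ contains a fundamental domain. Lemma \ref{criterion} now applies.
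\end{proof}

\subsection{Surfaces: the degree zero case}\label{zero}

\begin{prop}\label{propzero}
Theorem \ref{principal} holds on surfaces when $\mu=0$ and $|\lambda|\ge2$.
\end{prop}

\subsubsection{{\bf Sketch of the Proof}}
Now $M$ is a circle bundle over the circle and $L$ collapses the fibers, so even surjectivity has to be created. We make the base map steep on an interval that covers the whole base, which leaves room to expand the fibers there. Over eleven other small intervals we contract whole fibers, and use the steep interval to spread their images over $M$.

\subsubsection{{\bf Construction of $f$}}
We may assume that $\Gamma$ is generated by $(v+1,\tau)$ and $(\pm v,\tau+1)$, and that $L(v,\tau)=(c_0+c_1\tau,\lambda\tau)$. On $\K^2$ this is \eqref{klein}. On $\T^2$, use a basis of $\Z^2$ whose first vector is in the kernel. In \eqref{fibred} we may take any $G$ with $G(\tau+1)=G(\tau)+\lambda$. We may also prescribe $h$, as a $1$-periodic function of $v$, near finitely many disjoint closed intervals of the base. Using cut-offs in $\tau$, we make $h$ independent of $v$ outside given neighborhoods of these intervals, without increasing $|\partial_vh|$.

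Let $e=\pm1$ be the sign of $\lambda$, and put
$$I=e\,[-0.042,\,0.204],\qquad I'=e\,[-0.043,\,0.205],\qquad T=[0.005,\,1.015].$$
Choose $G$ with $G(\tau)=5e\tau$ on $I'$ and $|G'|>1$ everywhere. This is possible because the complementary arc has length $0.752$, and its image must have length $|\lambda|-1.24\ge0.76$. That image contains $[1.025,1.785]$ modulo $1$. So there is $\tau_1\in(0.01,1)$, outside $I'+\Z$, with $G(\tau_1)\equiv0.04$.

Modulo $1$, the orbit $0.04\mapsto e/5\mapsto1\equiv0$ lies in the interior of $I$. So do the intervals $(5e)^{-j}T$, $j\ge1$. Pull back eleven of these intervals, with large and well separated values of $j$, along the orbit of $\tau_1$. We get disjoint intervals $J_a$ near $\tau_1$ and integers $N_a$, for $a=-5,\dots,5$, such that modulo $1$
$$G^j(J_a)\subset\operatorname{int}I\quad(1\le j\le N_a),\qquad G^{N_a+1}(J_a)=T .$$

Let $\psi$ be smooth and $1$-periodic, with $|\psi'|\le4$ and $\psi(v)=4v$ for $|v|\le1/5$. Put $h=\psi(v)$ over $I$, and cut it off inside $I'$. Near $J_a$ put
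$$h=4^{-N_a}\Big(\frac a{10}+\frac{\sin2\pi v}{4\pi}\Big).$$
Then \eqref{fibred} holds and $\partial_vh$ changes sign.

\begin{proof}[\textbf{Proof of Proposition \ref{propzero}}]
The expression in parentheses has modulus less than $4/5$. So, after leaving $J_a$, an orbit stays in the region $\{|v|\le1/5\}\times I$ for $N_a$ iterates. Hence near $\R\times J_a$ the map $f^{N_a+1}$ has a lift $\Phi_a$ with first coordinate
$$\pm\Big(\frac a{10}+\frac{\sin2\pi v}{4\pi}\Big),$$
where the sign does not depend on $a$, and with second coordinate mapping $J_a$ onto $T$.

Let $B=[-\frac12,\frac12]\times[0.01,1.01]$, $X_a=[-\frac12,\frac12]\times J_a$ and $r=1$. The pairs $(X_a,\Phi_a)$ are contracting branches. Each $\Phi_a$ is a diffeomorphism on $(-\frac14,\frac14)\times\operatorname{int}J_a$, and the images of these open sets cover $B$ because $1/(4\pi)>1/20$. This gives (a). Each $\pi(\Delta(x))$ is a whole fiber, which gives (b). Finally $\pi(B)=M$, which gives (c).
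\end{proof}

Propositions \ref{prophigh}--\ref{propzero} together prove Theorem \ref{principal}.

\section{Proof of Theorem \ref{teoA}}\label{sec3}

We use two published results. Let $f$ be robustly transitive with $S_f\ne\emptyset$.

First, $f$ has a nontrivial dominated splitting \cite[Theorem A]{LPPR}. Its dominated bundle $E$ depends only on the point. It is a proper nonzero continuous subbundle of $TM$ such that $Df(E)\subset E$ and $Df$ induces isomorphisms between the fibers of $TM/E$.

Second, if $n=2$ then $M$ is $\T^2$ or $\K^2$ and $f$ is partially hyperbolic \cite[Theorems A and B]{LR1}. In terms of $E$, this gives $l\ge1$ such that at every point
\begin{equation}\label{ph}
\|Df^l|_{TM/E}\|\ge2\max\{1,\|Df^l|_E\|\}.
\end{equation}

The first result gives $f^*(TM/E)\cong TM/E$, which proves Theorem \ref{teoA} for $n\ge3$. For $n=2$ it remains to prove the following.

\begin{prop}\label{obstruction}
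Let $f$ be a transitive $C^1$ map of $\T^2$ or $\K^2$ with a continuous line field $E$ satisfying $Df(E)\subset E$ and \eqref{ph}. Then $|\lambda|>\max\{1,|\mu|\}$.
\end{prop}

Let $A$ be the linear part of $L$. Lift $E$ to $\R^2$ and orient $T\R^2/E$. A \emph{transversal} is a piecewise $C^1$ curve in $\R^2$ whose one-sided velocities are all positive in $T\R^2/E$. Its \emph{slope} is the supremum of $|w_E|/|w_{E^\perp}|$ over these velocities $w$. The lift $\tilde f$ maps transversals to transversals, either preserving all their orientations or reversing them all.

By \eqref{ph} there is $\kappa>0$ such that all high iterates of any transversal have slope at most $\kappa$, and their lengths grow exponentially. The number of iterates needed depends only on a bound for the initial slope. Call a transversal of slope at most $\kappa$ a \emph{$\kappa$-transversal}. Since $E$ is uniformly continuous, there is $\delta>0$ such that:
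\begin{itemize}
\item[(T)] if a $\kappa$-transversal of length at least $1$ joins $x$ to $y$, then a transversal joins $x'$ to $y'$ whenever $|x-x'|\le\delta$ and $|y-y'|\le\delta$.
\end{itemize}
To see this, add to the curve a correction that is affine in arc length.

The next lemma is the length versus area argument of \cite{BBI,LR1}.

\begin{lema}\label{noclosed}
There is no closed transversal, and $|\lambda|>1$.
\end{lema}

\begin{proof}
Approximate a closed transversal by a polygon in general position, extract a simple loop and round its corners. We obtain a smooth simple closed transversal. A unit vector field spanning $E$ then has index $1$ along it, which is impossible for a field without zeros on $\R^2$.

By (T), the points at integer arc length on a $\kappa$-transversal are therefore $\delta$-separated. So its length is $O((1+\operatorname{diam})^2)$. Since $\tilde f-L$ is bounded, the $j$-th iterate of a fixed curve has diameter $O(\sum_{i\le j}\|A^i\|)$. If $|\lambda|\le1$ this is polynomial in $j$, contradicting the exponential growth of length.
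\end{proof}

From now on suppose, for a contradiction, that $|\lambda|=|\mu|>1$. Move the origin so that $L=A$. Following Franks \cite{Fr}, put $h=\lim_jA^{-j}\tilde f^j$. This continuous map commutes with $\Gamma$ and satisfies $h\tilde f=Ah$. It is at bounded distance from the identity, and hence onto.

Let $\Gamma_0$ be twice the lattice of translations in $\Gamma$. It preserves the orientation of $T\R^2/E$, and $A\Gamma_0\subset\Gamma_0$. Define
\begin{align*}
\cP&=\{z\in\Gamma_0:\text{ a transversal joins some }x\text{ to }x+z\},\\
\cP^*&=\{\ell\in(\R^2)^*:\ \ell\ge0\text{ on }\cP\}.
\end{align*}
Then $0\notin\cP$ and $A^2\cP\subset\cP$. Also $\cP\ne\emptyset$, by (T) and the pigeonhole principle applied to a long $\kappa$-transversal. So $\cP^*$ is a closed convex cone that is not the whole plane.

\begin{lema}\label{eigen}
There are a nonzero $\ell\in\cP^*$ and $\nu>1$ with $\ell\circ A^4=\nu\ell$.
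\end{lema}

\begin{proof}
Suppose $\cP^*=\{0\}$. Then $0$ is interior to the convex hull of $\cP$. So there are $z_1,\dots,z_m\in\cP$ spanning $\R^2$, and positive integers $n_i$, with $\sum n_iz_i=0$. The corresponding closed curves on $\R^2/\Gamma_0$ have connected union, because curves in independent classes intersect. Hence there is a single circuit that runs $n_i$ times along the $i$-th curve. It lifts to a closed transversal, contradicting Lemma \ref{noclosed}.

Thus $\cP^*\ne\{0\}$, and it is invariant under $\ell\mapsto\ell\circ A^2$. If it contains no line, its rays form a compact interval or a point, so one of them is fixed. Otherwise it contains exactly one line, which is invariant. In both cases we find an eigenvector for $A^4$ with positive eigenvalue $\nu$, and $\nu=|\lambda|^4>1$.
\end{proof}

\begin{lema}\label{strict}
For every $\ell$ as in Lemma \ref{eigen} there is $c>0$ such that $\ell(z)\ge c|z|$ whenever $z\in\Gamma_0$ and a $\kappa$-transversal joins some $x$ to $x+z$.
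\end{lema}

\begin{proof}
Put $u=\ell\circ h$. Then $u-\ell$ is bounded, $u\circ\tilde f^4=\nu u$, and $u(x+z)=u(x)+\ell(z)$ for $z\in\Gamma_0$.

\smallskip
\noindent{\bf Claim 1:} $u$ is non-decreasing along every transversal.

Partition $\R^2/\Gamma_0$ into finitely many cells of diameter less than $\delta$. Let a $\kappa$-transversal from $x$ to $y$ be parametrized by arc length. Go from time $0$ to the last integer time at which the curve is in the same cell. By (T), the displacement is zero or is within $\delta$ of an element of $\cP$. Advance one unit and repeat. No cell is used twice, so $\ell(y-x)\ge-C$ for a uniform constant $C$. For an arbitrary transversal from $x$ to $y$, apply this to its image under $\tilde f^{4j}$. We get $u(y)-u(x)\ge-C'\nu^{-j}$ for all large $j$, which proves the claim.

\smallskip
\noindent{\bf Claim 2:} $u$ is not constant on any nonempty open set.

Suppose that $u$ is constant on an open set $V$. Take a smaller open set $V_0$ such that each $x\in V_0$ is the midpoint of a transversal segment in $V$, of fixed length and slope at most $1$. For all large $j$, uniformly in $x$, the point $\tilde f^j(x)$ divides the image of this segment into two $\kappa$-transversals of length at least $1$, up to orientation.

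Choose $i\ge0$ with $i+j$ divisible by $4$. The function $u\circ\tilde f^i=\ell\circ A^i\circ h$ is constant on the image curve. By Claim 1 it is either non-decreasing on all transversals or non-increasing on all of them. By (T), every point of the $\delta$-ball around $\tilde f^j(x)$ lies on a transversal joining the two ends of the image curve. So $\ell\circ A^i\circ h$ is constant on this ball, and $h$ maps the ball into a line.

Since $f$ is transitive, the $\Gamma$-translates of these open balls cover $\R^2$. Since $h$ commutes with $\Gamma$, the set $h(\R^2)$ lies in a countable union of lines. This contradicts the surjectivity of $h$.

\smallskip
\noindent{\bf Claim 3:} there is $c_1>0$ such that $u$ increases by at least $c_1$ along every $\kappa$-transversal of length $2$.

Otherwise, take such curves with increments tending to zero. After translating by $\Gamma_0$ and passing to a subsequence, their initial points, midpoints and final points converge to some $x,m,y$ with $u(x)=u(y)$. By (T), every point within $\delta/2$ of $m$ lies on a transversal from $x$ to $y$. By Claim 1, $u$ is constant near $m$, contradicting Claim 2.

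\smallskip
Finally, concatenate $j$ translates of a $\kappa$-transversal from $x$ to $x+z$. The result has length at least $j|z|$, so $j\,\ell(z)\ge c_1\lfloor j|z|/2\rfloor$. Letting $j\to\infty$ proves the lemma with $c=c_1/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{obstruction}}]
By Lemma \ref{noclosed} it suffices to exclude $|\lambda|=|\mu|>1$. In that case $A^4$ has positive determinant and the eigenvalue $\nu$, so $A^4=\nu(\mathrm{Id}+Q)$ with $Q^2=0$. Let $\ell$ be as in Lemma \ref{eigen}, so that $\ell\circ Q=0$. If $z\in\cP$, then for all large $j$ a $\kappa$-transversal has displacement $A^{4j}z=\nu^j(z+jQz)$. Lemma \ref{strict} gives
$$\ell(z)\ge c\,|z+jQz|\quad\text{for all large }j .$$
Hence $Qz=0$ and $\ell(z)\ge c|z|>0$ for every $z\in\cP$.

If $Q\ne0$, then $\ker Q=\ker\ell$, which is a contradiction. If $Q=0$, the argument applies to every nonzero $\ell\in\cP^*$, and shows that each such $\ell$ is interior to $\cP^*$. Then $\cP^*\setminus\{0\}$ is nonempty, open and closed in the punctured plane. So $\cP^*$ is the whole plane, which is again a contradiction.
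\end{proof}

This completes the proof of Theorem \ref{teoA}.

\end{document}
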